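# Volterra operators on Bergman spaces of Dirichlet series: arbitrary weights and sharp symbol conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Cabello, Lefèvre and Queffélec proved that $T_g$ is bounded on $\mathcal A^p_\mu$ when $g$ lies in a Bloch-type space defined through the density of $\mu$. We prove boundedness under a strictly weaker condition, for every admissible measure and every $0<p<\infty$. For the standard weights, the new condition is also necessary for symbols of bounded degree. For symbols involving finitely many primes, we characterize boundedness for every measure. The case of one prime describes the bounded integration operators on the Bergman space of the disc with an arbitrary radial weight.

## 1. Setting and previous results

Throughout, $P$ denotes a prime and $0<p<\infty$. The measure $\mu$ is *admissible*: it is a probability measure on $(0,\infty)$ with $0$ in its support. Put
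$$M(u)=\mu((0,u]),\qquad \beta(u)=\int_{(0,u]}(u-\sigma)\,d\mu(\sigma),$$
with $M(u)=0$ for $u\le0$. The standard measures are $d\mu_\alpha=c_\alpha\sigma^\alpha e^{-2\sigma}d\sigma$, $\alpha>-1$. We write $\mathbb C_\theta=\{\Re s>\theta\}$.

A point $z=(z_P)\in\mathbb T^\infty$ defines a completely multiplicative function $z(n)$. For $f=\sum a_nn^{-s}$, write
$$f_s(z)=\sum a_nn^{-s}z(n),\qquad f'_s=(f')_s.$$
For real $\sigma$ we identify $f_\sigma$ with the series $f(\cdot+\sigma)$. Normalized Haar measure is denoted by $dz$, and $\|\cdot\|_p$ is the $L^p(dz)$ (quasi-)norm.

Let $\mathcal H_+$ consist of the series with $f_\sigma\in L^2$ for all $\sigma>0$. The space $\mathcal A^p_\mu$ consists of those $f\in\mathcal H_+$ for which
$$\|f\|_{p,\mu}^p=\int\|f_\sigma\|_p^p\,d\mu(\sigma)<\infty.$$
The Volterra operator is defined by $(T_gf)'=fg'$ and $T_gf(+\infty)=0$. Its norm on $\mathcal A^p_\mu$ is $\|T_g\|_{p,\mu}$. Since $T_g1=g-g(+\infty)$, boundedness forces $g\in\mathcal H_+$, which we assume from now on.

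To my knowledge, the best previous results are the following.

* **Bergman spaces of Dirichlet series.** Let $p\ge1$, and suppose the density $\mu'$ of the absolutely continuous part of $\mu$ is bounded above and away from zero on each $[\varepsilon,1]$. The main theorem of Gómez-Cabello, Lefèvre and Queffélec [GLQ, Theorem 7.1] says that $T_g$ is bounded if $g\in\mathrm{Bloch}_\mu$. This means that $g$ is analytic in $\mathbb C_0$, bounded in $\mathbb C_1$, and
$$\beta(u)\sup_t|g'(u+it)|^2\le C\mu'(u)\quad\text{for a.e. }u\le1.\tag{1}$$
For $\mu_\alpha$, condition (1) is the Bloch condition in $\mathbb C_0$, and they show that the Bloch condition in $\mathbb C_{1/2}$ is necessary. Both results extend work of Fu, Guo and Yan described in [GLQ].
* **Hardy spaces $\mathcal H^p$.** Sufficient conditions on $\mathcal H^p$ pass to $\mathcal A^p_\mu$. Brevig, Perfekt and Seip [BPS] treated symbols in $\mathrm{BMOA}(\mathbb C_0)$ and linear symbols in $\mathcal H^2$, and proved independence of $p$ for finitely many primes. M. Li and Wang [LW1] obtained sharp coefficient criteria, and a characterization for certain 2-homogeneous symbols on separated prime blocks. All these symbols lie in $\mathcal H^2$. Z. Li and Wang [LW2] showed that boundedness on $\mathcal H^p$ can depend on $p$.
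* **The disc.** The bounded symbols are known for several classes of radial weights, including doubling weights and regular rapidly decreasing weights [AS, PP, PR]. As noted in [CFPP], no description was available for a general radial weight.

## 2. New results

We attach two lengths to $\mu$:
$$\rho(\sigma)=\sup\{r\in(0,1]: M(\sigma+nr)\le2^nM(\sigma)\text{ for all integers }n\ge1\},$$
$$\ell(u)=\max\{r\in[0,1]: M(u-r)\ge M(u)/2\}.$$
Since $M$ is bounded and right-continuous, $\rho>0$ and the maximum exists. Also $\ell(u)<u$, and
$$\sigma<u<\sigma+\rho(\sigma)\quad\Longrightarrow\quad M(u)\le2M(\sigma)\ \text{ and }\ \ell(u)\ge u-\sigma.\tag{2}$$

For $0<x\le1$ put
$$q_P(x)=2+\frac{2}{x\log\max(P,1/x)}.$$
If $G$ depends on finitely many variables, let $\|G\|_{[x]}$ be the mixed norm obtained by taking the $L^{q_P(x)}(dz_P)$ norms successively, largest prime first. For a general $G\in\mathcal H^2$, put $\|G\|_{[x]}=\sup_n\|G^{(n)}\|_{[x]}$, where the section $G^{(n)}$ is obtained by setting $z_P=0$ for $P>n$. Then
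$$\|G\|_2\le\|G\|_{[x]}\le\|G\|_{q_2(x)}\le\|G\|_\infty.$$

**Theorem 1.** *For every admissible $\mu$ and every $0<p<\infty$, we have $\|T_g\|_{p,\mu}\le C_pS_\mu(g)$, where*
$$S_\mu(g)^2=\sup_{\sigma>0}\int_\sigma^{\sigma+\rho(\sigma)}\|g'_u\|_{[\ell(u)]}^2\,(u-\sigma)\,du.$$
*Whenever $\mathrm{Bloch}_\mu$ is defined, its Dirichlet series form a proper subset of $\{g:S_\mu(g)<\infty\}$.*

A cube of side $r$ in $\mathbb T^d$ is a product of arcs of length $r$.

**Theorem 2.** *Let $\mu$ be any admissible measure, let $0<p<\infty$, and let $g$ involve only the first $d$ primes. Then $T_g$ is bounded on $\mathcal A^p_\mu$ if and only if*
$$B_\mu(g)^2=\sup_{\sigma>0}\ \sup_{0<r<\rho(\sigma)}\ \sup_{Q\text{ of side }r}\ \frac1{|Q|}\int_Q\int_0^r|g'_{\sigma+x}(z)|^2\,x\,dx\,dz<\infty.$$
*Moreover $\|T_g\|_{p,\mu}\asymp B_\mu(g)$, with constants depending on $p,d,\mu$. The same holds on the subspace of series involving only these $d$ primes.*

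Take $d=1$ and $w=2^{-s}$. Let $\omega$ be any integrable radial weight on the disc with positive mass near the boundary, and let $M(\sigma)$ be the normalized $\omega$-area of $\{2^{-\sigma}\le|w|<1\}$. Theorem 2 then says that $F\mapsto\int_0^wFG'$ is bounded on $A^p_\omega$ if and only if
$$\sup_{\sigma>0}\ \sup_{|I|<\rho(\sigma)}\frac1{|I|}\int_I\int_0^{|I|}|G'(2^{-\sigma-x}e^{i\theta})|^2\,x\,dx\,d\theta<\infty.$$
In particular, boundedness does not depend on $p$.

Say that $g$ has *degree at most $m$* if it is supported on integers with at most $m$ prime factors, counted with multiplicity. Infinitely many primes may occur.

**Theorem 3.** *Let $\alpha>-1$, $0<p<\infty$, and $N(g)=\sup_{0<x\le1}x\|g'_x\|_{[x]}$. Then*
$$\|T_g\|_{p,\mu_\alpha}\lesssim S_{\mu_\alpha}(g)\lesssim N(g).$$
*If $g$ has degree at most $m$, the three quantities are comparable, with constants depending only on $p,\alpha,m$.*

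The Bloch condition reads $\sup_xx\|g'_x\|_\infty<\infty$. The following corollary determines how far the exponent $\infty$ can be lowered.

**Corollary 4.** *Let $q:(0,1]\to[2,\infty)$ be nonincreasing, and put $X_q(g)=\sup_{0<x\le1}x\|g'_x\|_{q(x)}$.*

*(a) If $\liminf_{x\to0}q(x)\,x\log(1/x)>0$ and $X_q(g)<\infty$, then $T_g$ is bounded on every $\mathcal A^p_{\mu_\alpha}$.*

*(b) If $\lim_{x\to0}q(x)\,x\log(1/x)=0$, there is a $g$ with $X_q(g)<\infty$ such that $T_g$ is unbounded on every $\mathcal A^p_{\mu_\alpha}$.*

*(c) For $g=\sum c_PP^{-s}$, the operator $T_g$ is bounded on $\mathcal A^p_{\mu_\alpha}$ if and only if $\sup_{y>1}\sum_{y<P\le y^2}|c_P|^2<\infty$.*

For example, $g=\sum P^{-1/2-s}$ satisfies (c), although it is not in $\mathcal H^2$ and has a singularity at $s=1/2$. We do not claim that the condition of Theorem 1 is necessary for general symbols and measures.

### Standard facts used below

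**(F1)** Translation by $\varepsilon>0$ maps $\mathcal H^p$ boundedly into $\mathcal H^q$ for all finite $p,q>0$. This is Bayart's consequence [B] of (F4); see also [GLQ, Lemma 5.6]. Thus, for $f\in\mathcal H_+$ and $\sigma>0$, the partial sums of $f_\sigma$ converge in every $L^q$, $q<\infty$. It follows that $\mathcal H_+$ is an algebra stable under differentiation and $T_g$, and that $\mathcal A^p_\mu$ is the completion of the Dirichlet polynomials.

**(F2)** The $L^p$ means of a polynomial increase with each radius. Dilating a variable of degree at most $n$ by $R\ge1$ multiplies the norm by at most $R^n$.

**(F3)** Let $\Pi_y$ be convolution with the product of the Poisson measures of radii $P^{-y}$. Then $f_{\sigma+y}=\Pi_yf_\sigma$, so $|f_{\sigma+y}|^2\le\Pi_y|f_\sigma|^2$.

**(F4)** (Weissler [W].) For an analytic polynomial $\varphi$ in one variable, $\|\varphi(r\,\cdot)\|_q\le\|\varphi\|_p$ whenever $0<p\le q<\infty$ and $r^2\le p/q$.

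## 3. Two reductions

Put
$$I_p(f,g)=\int_0^\infty\!\!\int|f_u|^p|g'_u|^2\,dz\,\beta(u)\,du.$$
Let $K_p(g)$ be the least constant such that $I_p(f,g)\le K_p(g)^2\|f\|^p_{p,\mu}$ for all Dirichlet polynomials $f$. By Fatou's lemma, the inequality then holds on all of $\mathcal A^p_\mu$.

For $p\ge1$, parts (a) and (b) below are essentially [GLQ, Theorem 7.5], which follows [BPS]. The identity behind (c) is also used in [LW2]. We include a short proof covering all $p$, based on the classical Hardy–Stein computation.

**Lemma 5.** *With constants depending only on $p$:*

*(a) $\|T_g\|_{p,\mu}\lesssim K_p(g)$.*

*(b) If $p\ge2$, then $K_p(g)\lesssim\|T_g\|_{p,\mu}$.*

*(c) $\|T_g\|_{2p,\mu}\le2\|T_g\|_{p,\mu}$.*

*The same holds if all series are restricted to the first $d$ primes.*

*Proof.* For Dirichlet polynomials $f,v$, set
$$V=\eta+|f_s|^2+|v_s|^2,\qquad R=|f'_s|^2+|v'_s|^2,$$
where $\eta>0$ if $p<2$ and $\eta=0$ if $p\ge2$. We have
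$$\Delta_sV^{p/2}=2pV^{p/2-1}R+p(p-2)V^{p/2-2}|\partial_sV|^2,\qquad|\partial_sV|^2\le VR.$$
Hence $\Delta_sV^{p/2}\asymp V^{p/2-1}R$. The mean $\Phi=\int V^{p/2}dz$ depends only on $u=\Re s$, so $\Phi''=\int\Delta_sV^{p/2}dz$. Therefore
$$\Phi(\sigma)-\Phi(\infty)\asymp\int_\sigma^\infty(u-\sigma)\int V^{p/2-1}R\,dz\,du.$$
For each $\sigma>0$ this extends to $f,v\in\mathcal H_+$, by (F1) and the exponential decay of the derivatives as $u\to\infty$. Integrating in $\sigma$ gives
$$\int\Phi\,d\mu\asymp\Phi(\infty)+\int_0^\infty\!\!\int V^{p/2-1}R\,dz\,\beta(u)\,du.\tag{3}$$
From now on $f$ is a Dirichlet polynomial and $v=T_gf$.

(a) Normalize $K_p(g)=1$. If $p<2$, then
$$V^{p/2-1}R\le(\eta+|f_u|^2)^{p/2-1}|f'_u|^2+|f_u|^p|g'_u|^2.$$
Apply (3) to $(f,v)$ and to $(f,0)$, and let $\eta\to0$. This gives
$$\|v\|_{p,\mu}^p\lesssim\|f\|_{p,\mu}^p+I_p(f,g)\le2\|f\|_{p,\mu}^p.$$

Now let $p\ge2$ and $\varepsilon>0$. By (F3) and rotation invariance, $K_p(g_\varepsilon)\le1$. Formula (3) for $(0,v_\varepsilon)$ and Hölder's inequality give
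$$\|v_\varepsilon\|_{p,\mu}^p\lesssim I_p(v_\varepsilon,g_\varepsilon)^{1-2/p}I_p(f_\varepsilon,g_\varepsilon)^{2/p}\le\|v_\varepsilon\|_{p,\mu}^{p-2}\|f\|_{p,\mu}^2.$$
The left side is finite by (F1). Divide and let $\varepsilon\to0$.

(b) Normalize $\|T_g\|_{p,\mu}=1$. Since $|f_u|^p|g'_u|^2\le V^{p/2-1}R$, formula (3) gives $I_p(f,g)\lesssim\|f\|_{p,\mu}^p+\|v\|_{p,\mu}^p\le2\|f\|_{p,\mu}^p$.

(c) Suppose $T_g$ is bounded on $\mathcal A^p_\mu$. Since $f$ is bounded, $fv\in\mathcal A^p_\mu$. Also $v^2=2T_g(fv)$, so $v\in\mathcal A^{2p}_\mu$ and
$$\|v\|_{2p,\mu}^2\le2\|T_g\|_{p,\mu}\|f\|_{2p,\mu}\|v\|_{2p,\mu}.\qquad\square$$

The next lemma removes all regularity assumptions on $\mu$. For $j\ge1$ let
$$\sigma_j=\min\{\sigma:M(\sigma)\ge2^{-j}\},\qquad\rho_j=\rho(\sigma_j).$$
The measure $\mu$ is the image of Lebesgue measure on $(0,1)$ under its quantile function. Hence, for every nonincreasing $F\ge0$,
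$$\tfrac12\sum_{j\ge1}2^{-j}F(\sigma_j)\le\int F\,d\mu\le\sum_{j\ge1}2^{-j}F(\sigma_j).\tag{4}$$

**Lemma 6.** *There is an absolute constant $C$ such that, for every Dirichlet polynomial $f$,*
$$I_p(f,g)\le C\sum_{j\ge1}2^{-j}\int_0^{\rho_j}A(\sigma_j+x)\,x\,dx,\qquad\text{where }A(u)=\int|f_u|^p|g'_u|^2dz.$$

*Proof.* We may assume that $f\ne0$ and $g$ is nonconstant, so $A>0$.

Suppose first that $g$ is a polynomial. For each real $c$, the function $e^{c\Re s}|f_s(z)|^p|g'_s(z)|^2$ is subharmonic in $s$. Its mean $e^{cu}A(u)$ is therefore convex. Since $c$ is arbitrary, $A$ is log-convex. The convex function $4^uA(u)$ is bounded at infinity, so it is nonincreasing. Both properties pass to general $g$ by (F1).

Put $U(\sigma)=\int_0^\infty A(\sigma+x)\,x\,dx$. This function is finite, decreasing and log-convex. It satisfies
$$U(\sigma+1)\le U(\sigma)/4,\qquad I_p(f,g)=\int U\,d\mu.$$
Call $j$ *good* if $U(\sigma_j+\rho_j)\le2^{-1/4}U(\sigma_j)$.

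Suppose $j$ is not good. Then $\rho_j<1$, so $r=\min(1,2\rho_j)$ violates the condition defining $\rho_j$. Thus there is $n\ge1$ with
$$M(\sigma_j+2n\rho_j)>2^nM(\sigma_j)\ge2^{n-j}.$$
It follows that $n<j$ and $\sigma_{j-n}\le\sigma_j+2n\rho_j$. By log-convexity,
$$U(\sigma_{j-n})\ge U(\sigma_j+2n\rho_j)\ge2^{-n/2}U(\sigma_j).$$
Repeat this step while the index is not good. The index strictly decreases, so the process stops. Hence for every $j$ there is a good $i\le j$ with
$$2^{-j}U(\sigma_j)\le2^{-(j-i)/2}\,2^{-i}U(\sigma_i).$$
Summing the geometric series and using (4), we get
$$I_p(f,g)\lesssim\sum_{i\text{ good}}2^{-i}U(\sigma_i).$$

Let $i$ be good, and put $\kappa=2/(1-2^{-1/4})$. Then
$$\begin{aligned}\frac2\kappa U(\sigma_i)&\le U(\sigma_i)-U(\sigma_i+\rho_i)=\int_0^\infty A(\sigma_i+x)\min(x,\rho_i)\,dx\\&\le\int_0^{\kappa\rho_i}A(\sigma_i+x)\,x\,dx+\frac1\kappa U(\sigma_i).\end{aligned}$$
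Since $A$ decreases, this yields $U(\sigma_i)\le\kappa^3\int_0^{\rho_i}A(\sigma_i+x)\,x\,dx$. $\square$

## 4. Proof of Theorem 1

We tensorize Weissler's inequality as in [B], but with an exponent depending on the prime.

**Lemma 7.** *For a Dirichlet polynomial $f$, $G\in\mathcal H^2$ and $0<x\le1$,*
$$\int|f_x|^p|G|^2dz\le9\,\|f_0\|_p^p\,\|G\|_{[x]}^2.$$

*Proof.* Since $G^{(n)}\to G$ in $L^2$, we may work with finitely many variables. Put $\epsilon_P=x\log\max(P,1/x)$, so that $1+\epsilon_P$ is conjugate to $q_P(x)/2$. Hölder's inequality in each variable bounds the integral by $\|f_x\|_*^p\|G\|^2_{[x]}$, where $\|\cdot\|_*$ is the mixed norm with exponents $p(1+\epsilon_P)$.

Let $\kappa_P$ be the norm of dilation by $P^{-x}$ from $H^p(\mathbb T)$ to $H^{p(1+\epsilon_P)}(\mathbb T)$. Then
$$\|f_x\|_*\le\|f_0\|_p\prod_P\kappa_P.$$
This follows by induction on the number of variables. Apply the induction hypothesis to the inner variables, move the outer norm inside the resulting $L^p$ norm by Minkowski's inequality, and use the one-variable bound.

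If $P\ge x^{-1/2}$, then $1+\epsilon_P\le1+2x\log P\le P^{2x}$. Hence $\kappa_P=1$ by (F4).

If $P<x^{-1/2}$, then $x<1/4$, $\epsilon_P=x\log(1/x)$ and $1-P^{-2x}\ge x$. The estimate $|\varphi(w)|^p\le\|\varphi\|_p^p/(1-|w|^2)$ gives
$$\int|\varphi(P^{-x}z)|^{p(1+\epsilon_P)}dz\le x^{-\epsilon_P}\|\varphi\|_p^{p(1+\epsilon_P)}.$$
So $\kappa_P^p\le x^{-\epsilon_P}$. Altogether,
$$\prod_P\kappa_P^p\le\exp\big(x^{1/2}\log^2(1/x)\big)\le\exp(16/e^2)<9.\qquad\square$$

**Boundedness.** Let $\sigma_j<u<\sigma_j+\rho_j$. Then $\ell(u)>0$ by (2). Moreover $M(u-\ell(u))\ge2^{-j-1}$, so $u-\ell(u)\ge\sigma_{j+1}$. Lemma 7, applied to $f_{u-\ell(u)}$ with $x=\ell(u)$, gives
$$A(u)\le9\|f_{\sigma_{j+1}}\|_p^p\,\|g'_u\|_{[\ell(u)]}^2.$$
By Lemma 6 and (4),
$$I_p(f,g)\lesssim S_\mu(g)^2\sum_j2^{-j}\|f_{\sigma_{j+1}}\|_p^p\le4S_\mu(g)^2\|f\|_{p,\mu}^p.$$
Lemma 5(a) now gives the norm estimate.

**Inclusion.** A Dirichlet series $g\in\mathrm{Bloch}_\mu$ is bounded in every $\mathbb C_\varepsilon$, $\varepsilon>0$ [GLQ, §3]. By the theorems of Bohr and Kronecker, it converges in $\mathbb C_0$, belongs to $\mathcal H_+$, and satisfies $\|g'_u\|_\infty=\sup_t|g'(u+it)|$.

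For $u>\sigma$ we have $\beta(u)\ge(u-\sigma)M(\sigma)$. By (1) and (2), the part $u\le1$ of the integral defining $S_\mu(g)^2$ is at most
$$\frac{C}{M(\sigma)}\int_\sigma^{\sigma+\rho(\sigma)}\mu'(u)\,du\le C.$$
The part $u>1$ is at most $\|g'_1\|_\infty^2$. Thus $S_\mu(g)<\infty$.

**Strictness.** For $q\ge2$ and $c\ge0$, (F4) and the triangle inequality give
$$\big\||a+bz|^2+c\big\|_{q/2}\le|a|^2+\tfrac q2|b|^2+c.$$
Applying this in each variable to $g=\sum c_PP^{-s}$, we obtain
$$\|g'_u\|_{[x]}^2\le\sum_P|c_P|^2\Big(\log^2P+\frac{\log P}{x}\Big)P^{-2u}.\tag{5}$$
By (2), for every admissible $\mu$,
$$S_\mu(g)^2\le\sum_P|c_P|^2\int_0^\infty(x\log^2P+\log P)P^{-2x}dx=\tfrac34\sum_P|c_P|^2.$$
For $c_P=P^{-1/2}/\log P$ this is finite. The series $g$ diverges at every real $s<1/2$, so $g\notin\mathrm{Bloch}_\mu$. $\square$

## 5. Proof of Theorem 2

In this section $\Pi_y$ acts on $\mathbb T^d$. For $0<y\le4$, its kernel is comparable, with constants depending on $d$, to
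$$\prod_{l=1}^d\frac{y}{y^2+\theta_l^2},\qquad|\theta_l|\le\pi.\tag{6}$$

### Sufficiency

Fix $\sigma>0$ and put
$$d\nu=|g'_{\sigma+x}(z)|^2\,x\,\mathbf 1_{\{0<x<\rho(\sigma)\}}\,dx\,dz.$$
Then $\nu(Q\times(0,r))\lesssim B_\mu(g)^2|Q|$ for every cube $Q$ of side $r$. For $r\ge\rho(\sigma)$ this follows by a limit and a covering.

Let $\varphi$ be a polynomial in $d$ variables. By subharmonicity, $|\varphi_x|^{p/2}\le\Pi_x|\varphi|^{p/2}$. By (6), the nontangential maximal function of the right side is bounded by a constant times the iterated one-dimensional Hardy–Littlewood maximal function of $|\varphi|^{p/2}$. That operator is bounded on $L^2$. Hence the nontangential maximal function $\varphi^*$ of $(z,x)\mapsto\varphi_x(z)$, $0<x\le1$, satisfies $\|\varphi^*\|_p\lesssim\|\varphi\|_p$. Carleson's lemma [S, Chapter II, §2] gives
$$\int|\varphi_x(z)|^pd\nu\lesssim B_\mu(g)^2\|\varphi^*\|_p^p\lesssim B_\mu(g)^2\|\varphi\|_p^p.$$

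Apply this to $f_\sigma$ with its remaining variables frozen on the torus, and then integrate in those variables. By (F2), contracting them by $P^{-x}$ can only decrease the left side. Thus
$$\int_0^{\rho(\sigma)}A(\sigma+x)\,x\,dx\lesssim B_\mu(g)^2\|f_\sigma\|_p^p.$$
Lemma 6, (4) and Lemma 5(a) give $\|T_g\|_{p,\mu}\lesssim B_\mu(g)$.

### Necessity

By Lemma 5(b) and (c), it suffices to prove $B_\mu(g)\lesssim K:=K_p(g)$ for $p\ge2$. All test functions below involve only the first $d$ primes, so the proof also covers the subspace.

Testing with $f=1$ gives $\|g'_{1/2}\|_2^2\int_0^{1/2}\beta\le K^2$. By Cauchy–Schwarz, $\|g'_u\|_\infty\le C_d\|g'_{1/2}\|_2$ for $u\ge1$. This handles $\sigma\ge1$.

Now fix $\sigma<1$ and $r<\rho(\sigma)$, and put
$$\Theta_\delta(z)=\int_0^r|g'_{\delta+x}(z)|^2\,x\,dx.$$
We must bound the averages of $\Theta_\sigma$ over cubes of side $r$.

**Step 1: choice of a scale.** The choice resembles the maximal-term method of Wiman and Valiron. For $j\ge0$ let
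$$t=t(\delta)=1+\frac{\sigma-\delta}{r},\qquad E_j=\{\delta>0:2^j\le t<2^{j+1}\},\qquad a_j=\int_{E_j}e^{3t}d\mu.$$
Finitely many $E_j$ are nonempty, and they partition $(0,\sigma]$. Choose $i$ maximizing $2^{-i}a_i$; then $a_i>0$. Put
$$L=2^ir<2,\qquad\gamma=3-2^{1-i}\in[1,3),\qquad\lambda=\gamma/r.$$
We claim that
$$\int e^{-\lambda\delta}e^{(\sigma-\delta)_+/L}\,d\mu(\delta)\lesssim\int_{E_i}e^{-\lambda\delta}\,d\mu(\delta).\tag{7}$$

We may replace $e^{-\lambda\delta}$ on both sides by its constant multiple $e^{\gamma t}$. The right side is then at least $e^{-4}a_i$.

On $(0,\sigma]$ we have $(\sigma-\delta)/L\le2^{-i}t$. This interval therefore contributes at most
$$\sum_je^{-2^{j-i}}a_j\le a_i\sum_j2^{j-i}e^{-2^{j-i}}\lesssim a_i$$
to the left side. The integrand is at least $1$ there, so also $M(\sigma)\lesssim a_i$.

Since $r<\rho(\sigma)$, the interval $(\sigma,\infty)$ contributes at most
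$$\sum_{n\ge0}e^{3-n}M(\sigma+(n+1)r)\le M(\sigma)\sum_{n\ge0}e^{3-n}2^{n+1}\lesssim a_i.$$
This proves (7).

**Step 2: the test function.** Let $Q$ be a cube of side $L$ and centre $\zeta$. Put $n=\lfloor c/L\rfloor$, where $c=c(p,d)>0$ is small. Define the Dirichlet polynomial $h$ by
$$h_\sigma(z)=\prod_P\frac1{n+1}\sum_{l=0}^n(\bar\zeta_Pz_P)^l,$$
with the product over the first $d$ primes. Since $p\ge2$ and $|h_\sigma|\le1$,
$$\|h_\sigma\|_p^p\le\|h_\sigma\|_2^2=(n+1)^{-d}\lesssim|Q|.$$
If $cp\sum_P\log P\le1$, then (F2) gives
$$\|h_\delta\|_p^p\lesssim|Q|\,e^{(\sigma-\delta)_+/L}\qquad(\delta>0).$$
For $c$ small, every term $(\bar\zeta_Pz_PP^{\sigma-u})^l$ with $l\le n$ lies within $1/2$ of $1$ when $z\in Q$ and $|u-\sigma|\le2L$. Hence $|h_u(z)|\ge2^{-d}$ there. This range contains all $u=\delta+x$ with $\delta\in E_i$ and $0<x<r$.

Let $f=2^{-ks}h$, where $k=\lceil\lambda/(p\log2)\rceil$. We have $2^{-kp\delta}\le e^{-\lambda\delta}$ for all $\delta>0$. For $\delta\in E_i$ and $0<x<r$, we have $2^{-kp(\delta+x)}\ge e^{-3}4^{-p}e^{-\lambda\delta}$. Using the definition of $\beta$ and then (7),
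$$\int_{E_i}e^{-\lambda\delta}\int_Q\Theta_\delta\,dz\,d\mu(\delta)\lesssim I_p(f,g)\le K^2\|f\|_{p,\mu}^p\lesssim K^2|Q|\int_{E_i}e^{-\lambda\delta}d\mu(\delta).$$

**Step 3: return to scale $r$.** Let $\overline\Theta$ be the average of $\Theta_\delta$ with respect to the normalized measure $\mathbf 1_{E_i}e^{-\lambda\delta}d\mu$. This measure does not depend on $Q$. By Step 2, $\overline\Theta$ has average $O(K^2)$ on every cube of side $L$. By (6), the kernel of $\Pi_L$ is comparable to its own averages over such cubes. Therefore $\Pi_L\overline\Theta\lesssim K^2$.

For $\delta\in E_i$ we have $L\le r+\sigma-\delta<2L$. By (F3) and (6),
$$\Pi_r\Theta_\sigma\le\Pi_{r+\sigma-\delta}\Theta_\delta\lesssim\Pi_L\Theta_\delta.$$
Averaging in $\delta$ gives $\Pi_r\Theta_\sigma\lesssim K^2$. By (6) again, this bounds the average of $\Theta_\sigma$ on every cube of side $r$. $\square$

## 6. Proof of Theorem 3

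### Upper bound

For $\mu_\alpha$ we have $M(u)\asymp\min(u,1)^{\alpha+1}$, and $M(\theta u)\ge\theta^{\alpha+1}M(u)$ for $0<\theta<1$. Hence
$$\rho(\sigma)\lesssim\min(\sigma,1),\qquad\ell(u)\gtrsim\min(u,1).$$
The mixed norms are rotation invariant and $\ell(u)<u$. So (F3) gives
$$\|g'_u\|_{[\ell(u)]}\le\|g'_{\ell(u)}\|_{[\ell(u)]}\le N(g)/\ell(u).$$
Thus $S_{\mu_\alpha}(g)\lesssim N(g)$, and Theorem 1 applies.

### Lower bound

Let $g$ have degree at most $m$, and suppose $T_g$ is bounded. By Lemma 5(c) we may assume $p\ge4$. Fix $x\in(0,1]$.

**Step 1: a multiplier estimate.** Let $\Lambda(G)$ be the least constant such that
$$\|h_0G\|_p\le\Lambda(G)\|h_{-x}\|_p\quad\text{for all Dirichlet polynomials }h.$$
This seminorm is rotation invariant. Hence convolving $G$ with a measure multiplies it by at most the total variation of that measure.

Given $h$, put $f=2^{-\lceil1/x\rceil s}h_{-x}$ and $v=T_gf$. Then
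$$\|f\|_{p,\mu_\alpha}^p\lesssim x^{\alpha+1}\|h_{-x}\|_p^p,\qquad|v'_x|\ge\tfrac14|h_0g'_x|.$$
Cauchy's formula and the monotonicity of means give
$$\|v'_x\|_p\le\frac2x\|v_{x/2}\|_p\le\frac2x\,M(x/2)^{-1/p}\|v\|_{p,\mu_\alpha}.$$
Therefore
$$\Lambda(g'_x)\lesssim x^{-1}\|T_g\|_{p,\mu_\alpha}.\tag{8}$$

Each section $G=(g'_x)^{(n)}$ is a polynomial of degree at most $m$. It is an average of rotations of $g'_x$, so $\Lambda(G)\le\Lambda(g'_x)$. It remains to prove that
$$\|G\|_{[x]}\le C_m\Lambda(G)\tag{9}$$
for every nonzero polynomial $G$ of degree at most $m$.

**Step 2: blocks of variables.** Let $Z_0$ consist of the variables of $G$ with $x\log P>1$. Let $Z_i$ consist of those with $2^{-i}<x\log P\le2^{1-i}$, for $1\le i\le k$. Here $k$ is large enough to include all variables, and empty blocks are allowed.

Let $\|\cdot\|_Y$ be the mixed norm with exponent $2^ip$ in $Z_i$, taken in the order $Z_0,\dots,Z_k$. On $Z_i$ we have $q_P(x)\le2+2^{i+1}\le2^ip$. Hence $\|G\|_{[x]}\le\|G\|_Y$.

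For $t\in\mathbb R^k$, let $D_t$ dilate $Z_i$ by $e^{t_i}$ for $1\le i\le k$, leaving $Z_0$ fixed. Put $\Psi(t)=\log\|D_tG\|_Y$ and $\mathbf 1=(1,\dots,1)$. The continuous function $\Psi$ has two properties:

* It is nondecreasing in each variable, since contractions are averages of rotations.
* It satisfies $\Psi(t+c\mathbf 1)\le\Psi(t)+mc$ for $c\ge0$. To see this, apply the maximum principle on $|\zeta|\ge1$ to the $Y$-valued function $\zeta^{-m}(D_tG)(Z_0,\zeta Z_1,\dots,\zeta Z_k)$.

Consequently $\Psi(t)-|t|^2$ attains its maximum, where $|t|$ is the Euclidean norm. Fix a maximizer $t$. The first property gives $t_i\ge0$. Comparing $t$ with $t-c\mathbf 1$ and letting $c\downarrow0$ gives $\sum t_i\le m/2$.

Put $H=D_tG$. Then $\|G\|_Y\le\|H\|_Y$, and maximality gives
$$\|D_aH\|_Y\le e^{2\langle t,a\rangle+|a|^2}\|H\|_Y\qquad(a\in\mathbb R^k).\tag{10}$$
Also $\Lambda(H)\le C_m\Lambda(G)$. Indeed, $D_{t-(m/2)\mathbf 1}G$ is an average of rotations of $G$. Its part $G_l$ of degree $l$ in $(Z_1,\dots,Z_k)$ is obtained by convolution with a measure of total variation $1$, and $H=\sum_{l=0}^me^{lm/2}G_l$.

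**Step 3: a weight that realizes the mixed norm.** Define
$$W_0=\int|H|^p\,dZ_0,\qquad W_i=\int W_{i-1}^2\,dZ_i\quad(1\le i\le k),\qquad w=W_0W_1\cdots W_{k-1}.$$
Thus $W_i$ is the $2^ip$-th power of the partial mixed norm of $H$ in $Z_0,\dots,Z_i$. It is a function of the complex variables $Z_{i+1},\dots,Z_k$. Integrating successively in $Z_0,Z_1,\dots,Z_k$ gives
$$\int w|H|^p\,dz=W_k=\|H\|_Y^{2^kp}.\tag{11}$$

Consider the functions of the form $\int|h(z,\xi)|^pd\xi$, where $h$ is an analytic polynomial and $\xi$ ranges over an auxiliary torus. This class is closed under integration in a block. It is also closed under products, by using disjoint copies of the auxiliary variables. Hence $w$ has this form, with $h$ independent of $Z_0$.

Put $\tau_i=2^{1-i}$, so that $P^x\le e^{\tau_i}$ on $Z_i$ for $i\ge1$. Apply the definition of $\Lambda(H)$ to each $h(\cdot,\xi)$, use (F2), and integrate in $\xi$. This gives
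$$\int w|H|^p\,dz\le\Lambda(H)^p\int D_\tau w\,dz.\tag{12}$$

**Step 4: the dilated weight.** Let $\tau^{(i)}=(0,\dots,0,\tau_{i+1},\dots,\tau_k)$. Then $D_\tau W_i$ is the $2^ip$-th power of the partial mixed norm of $D_{\tau^{(i)}}H$ in $Z_0,\dots,Z_i$.

Integrate $D_\tau w$ successively in $Z_1,\dots,Z_k$. At stage $j$, only the factors with $i<j$ depend on $Z_j$. Apply Hölder's inequality to them with exponents $2^{j-i}$, whose reciprocals sum to less than $1$. This replaces each of these partial norms by the next one. After the last stage,
$$\int D_\tau w\,dz\le\prod_{i=0}^{k-1}\|D_{\tau^{(i)}}H\|_Y^{2^ip}.$$
Furthermore,
$$\sum_{i=0}^{k-1}2^i\big(2\langle t,\tau^{(i)}\rangle+|\tau^{(i)}|^2\big)\le4\sum_jt_j+\frac43\sum_{i\ge0}2^{-i}\le2m+3.$$
By (10), therefore,
$$\int D_\tau w\,dz\le e^{(2m+3)p}\|H\|_Y^{(2^k-1)p}.$$
Together with (11) and (12), this gives $\|H\|_Y\le e^{2m+3}\Lambda(H)$, which proves (9). Finally, (8) and (9) give $N(g)\lesssim\|T_g\|_{p,\mu_\alpha}$. $\square$

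## 7. Proof of Corollary 4

**(a)** On $(0,1]$ we have $q_2(x)\lesssim1/(x\log(e/x))\lesssim q(x)$. Also $\log(e/(\varepsilon x))\le\log(e/\varepsilon)\log(e/x)$ for $0<\varepsilon\le1$. Hence some fixed small $\varepsilon$ satisfies $q(\varepsilon x)\ge q_2(x)$ for all $x\in(0,1]$. Then
$$\|g'_x\|_{[x]}\le\|g'_{\varepsilon x}\|_{q(\varepsilon x)}\le\frac{X_q(g)}{\varepsilon x},$$
and Theorem 3 applies.

**(b)** For large $y$, let $\varphi=\sum_{y<P\le2y}P^{-s}$ and $g=\varphi^4$. The sum has $k\asymp y/\log y$ terms. Hölder's inequality, Khintchine's inequality and the trivial bound give
$$\|g'_x\|_q\le4\|\varphi_x\|_{4q}^3\|\varphi'_x\|_{4q}\lesssim k^2\min(q,k)^2\log y.$$
Uniformly for $x\le y^{-1/2}$, it follows that
$$x\|g'_x\|_{q(x)}\lesssim k^3q(x)\,x\log(1/x)=o(k^3).$$
For $x>y^{-1/2}$, the bound $q(x)\lesssim1/x$ gives
$$x\|g'_x\|_{q(x)}\lesssim k^2y^{1/2}\log y=o(k^3).$$
Thus $X_q(g)=o(k^3)$ as $y\to\infty$.

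Now take $x=1/y$. Then $q_P(x)\gtrsim k$ for all $P\in(y,2y]$. On the set where $|\arg z_P|\le\pi/3$ for all these primes, which has measure $3^{-k}$, we have $|g'_x|\gtrsim k^4\log y$. Hence
$$N(g)\gtrsim y^{-1}k^4\log y\asymp k^3.$$
By Theorem 3, $\|T_g\|_{2,\mu_0}/X_q(g)\to\infty$.

The 4-homogeneous series with $X_q<\infty$ form a Banach space with continuous coefficient functionals. By the closed graph theorem, it contains a symbol whose operator is unbounded on $\mathcal A^2_{\mu_0}$. By Theorem 3, that operator is unbounded on every $\mathcal A^p_{\mu_\alpha}$.

**(c)** The inequality $\|\cdot\|_2\le\|\cdot\|_{[x]}$ and (5) give
$$\sum_P|c_P|^2(x\log P)^2P^{-2x}\le x^2\|g'_x\|_{[x]}^2\le\sum_P|c_P|^2\big((x\log P)^2+x\log P\big)P^{-2x}.$$
On the left, take $x=1/\log y$ with $y\ge e$. On the right, sum over the ranges $2^j<x\log P\le2^{j+1}$, $j\in\mathbb Z$. This shows that $N(g)<\infty$ is equivalent to the stated condition, and Theorem 3 applies. $\square$
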